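\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}

\title{\bf A Short Proof of Woods' Conjecture for $n=9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\LL$ be a lattice of determinant $1$ in $\RR^n$ having a Korkine--Zolotareff reduced basis whose first diagonal entry is the largest. Woods conjectured that the covering radius of $\LL$ is at most $\sqrt n/2$. Kathuria and Raka established this for $n=9$ by a long computer-assisted case analysis. We give a short, self-contained proof for all $n\le 9$ at once. It reduces the problem by convexity to four numerical inequalities, which can be checked by hand. One further proposition gives $n=10$. By a theorem of McMullen, Minkowski's inequality for products of non-homogeneous linear forms follows in these dimensions.
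\end{abstract}

\section{Introduction}

Consider real linear forms $L_1,\ldots,L_n$ in $n$ variables, with determinant $\Delta\ne0$. Minkowski's conjecture asserts that, whatever the real numbers $c_1,\ldots,c_n$, the inequality
\begin{equation}\label{mink}
|(L_1+c_1)\cdots(L_n+c_n)|\le 2^{-n}|\Delta|
\end{equation}
has a solution in integers. McMullen \cite{Mc} showed that this holds in dimension $n$ if the following statement holds in every dimension up to $n$.

\head{Conjecture I.} \emph{A lattice of determinant $1$ in $\RR^n$ whose shortest non-zero vectors span $\RR^n$ has covering radius at most $\sqrt n/2$.}
\medskip

Woods proposed a stronger statement in terms of reduced bases. Suppose that a lattice $\LL$ has the basis
$$b_k=(a_{k,1},\ldots,a_{k,k-1},A_k,0,\ldots,0),\qquad A_k>0,\quad 1\le k\le n.$$
For $i\le j$, the \emph{block} $\LL[i,j]$ is the lattice in $\RR^{j-i+1}$ generated by $b_i,\ldots,b_j$ when only the coordinates numbered $i,\ldots,j$ are kept. The basis is \emph{reduced}, in the sense of Korkine and Zolotareff \cite{KZ}, if for each $i$ all non-zero points of $\LL[i,n]$ have length at least $A_i$. Every lattice has a reduced basis in suitable orthonormal coordinates.

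\head{Conjecture II (Woods).} \emph{Let $\LL$ have a reduced basis with $A_1A_2\cdots A_n=1$ and $A_1=\max_i A_i$. Then $\LL$ meets every closed ball of radius $\sqrt n/2$ in $\RR^n$.}
\medskip

This contains Conjecture I. Indeed, if the shortest vectors span $\RR^n$, one of them has a non-zero projection in $\LL[i,n]$, and so $A_i\le A_1$.

Conjecture II was settled for $n=4,5,6$ by Woods \cite{W1,W2,W3} and for $n=7,8$ by Hans-Gill, Raka and Sehmi \cite{H7,H8}. A common proof for $n\le6$ is given in \cite{H6}. The case $n=9$ is the main theorem of Kathuria and Raka \cite{K9}. Their proof, 132 pages long in its full version, distinguishes 256 cases and uses Mathematica. It relies on the lower-dimensional cases of the conjecture, on the densest lattice packings in low dimensions, and on an inequality of Pendavingh and van Zwam \cite{PZ}. The same authors later treated $n=10$, with 512 cases and numerical optimization \cite{K10}. The conjecture fails for $n\ge30$ by work of Regev, Shapira and Weiss \cite{RSW}, and Chen and Xu \cite{CX} extended this to $n\ge24$.

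We give an elementary proof of the following.

\head{Theorem 1.} \emph{Woods' conjecture holds for every $n\le9$.}
\medskip

The proof ends in Section 4. The supplement in Section 5 also recovers the result of \cite{K10}.

\head{Theorem 2.} \emph{Woods' conjecture holds for $n=10$.}
\medskip

Thus Conjecture I and (\ref{mink}) hold for $n\le10$.

Cutting a reduced lattice into blocks is Woods' method, and it underlies the proofs listed above. The estimate that we use for blocks of dimension two appears in the work of Tan and Zhang on view-obstruction \cite[Lemma 3.2]{TZ}. They also sum it over disjoint blocks, and they use concavity to pass to the vertices of a polyhedron, which they enumerate by computer. Our contribution is to show that the average of two such sums suffices for Woods' problem, over a polytope whose vertices can be understood without any enumeration.

\section{Preliminary Lemmas}

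Throughout, $\LL$ has a reduced basis and $B_i=A_i^2$. Since $\LL[i,j]$ may be regarded as a sublattice of $\LL[i,n]$, the basis of every block is again reduced. For a lattice $\Lambda$ with covering radius $\mu$ we write $w(\Lambda)=4\mu^2$. In particular $w(\LL[i,i])=B_i$.

Let $\|x\|$ be the distance from a real number $x$ to the nearest integer. For $1\le i<n$ put
$$t_i=\|a_{i+1,i}/A_i\|,\qquad \delta_i=\max(B_i-B_{i+1},0),\qquad g_i=\tfrac53\,t_i(1-t_i)B_i.$$
The block $\LL[i,i+1]$ is congruent to the lattice with basis $(A_i,0)$, $(t_iA_i,A_{i+1})$. The second of these vectors has length at least $A_i$, and $0\le t_i\le\frac12$. Hence
\begin{equation}\label{basic}
B_{i+1}\ge(1-t_i^2)B_i,\qquad \delta_i\le t_i^2B_i,\qquad g_i\ge\tfrac53\,\delta_i.
\end{equation}

Lemma 1 below is Woods' \cite{W1} and Lemma 2 is from Korkine and Zolotareff \cite{KZ}. Lemma 3, with $\frac53\delta_i$ in place of $g_i$, is the estimate of \cite{TZ} mentioned above. We prove all three.

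\head{Lemma 1.} \emph{If $\{1,\ldots,n\}$ is partitioned into intervals $[i,j]$, then $w(\LL)$ is at most the sum of the corresponding numbers $w(\LL[i,j])$.}

\head{Proof.} Take any point of $\RR^n$ and treat the intervals from last to first. At the interval $[i,j]$, subtract an integral combination of $b_i,\ldots,b_j$ so that the squares of the coordinates $i,\ldots,j$ have sum at most $\frac14w(\LL[i,j])$. This does not alter the later coordinates. Adding these bounds proves the lemma. \done

\head{Lemma 2.} \emph{We have $B_{i+1}\ge\frac34B_i$ for $i\le n-1$, and $B_{i+2}\ge\frac23B_i$ for $i\le n-2$.}

\head{Proof.} The first inequality follows from (\ref{basic}). For the second, by passing to a block and scaling, we may take $i=1$ and $B_1=1$. Suppose that $B_3<\frac23$, and write $t=t_2$. From $\frac34\le B_2\le B_3/(1-t^2)$ we get $\frac13<t\le\frac12$. The block $\LL[2,3]$ has a basis $u,v$ with
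$$|u|^2=B_2\le|v|^2=t^2B_2+B_3\le\frac{B_3}{1-t^2},\qquad
|u-v|^2=(1-t)^2B_2+B_3\le\frac{2B_3}{1+t}.$$
Lift $u,v$ to points $(x,u),(y,v)$ of $\LL[1,3]$. This lattice contains $(1,0,0)$ and has no shorter non-zero point. Therefore
$$\|x\|^2\ge1-|u|^2,\qquad \|y\|^2\ge1-|v|^2,\qquad \|x-y\|^2\ge1-|u-v|^2.$$
The points $0,x,y$ cut the circle $\RR/\mathbb{Z}$ into three arcs of total length $1$, so
$$1\ge\|x\|+\|y\|+\|x-y\|>2\sqrt{1-\frac{2}{3(1-t^2)}}+\sqrt{1-\frac{4}{3(1+t)}}\,.$$
Both radicands are non-negative and concave on $[\frac13,\frac12]$, so the right side is concave there. It equals $1$ at both end points. Hence it is at least $1$, a contradiction. \done

\head{Lemma 3.} \emph{For $1\le i<n$ we have $w(\LL[i,i+1])\le B_i+B_{i+1}-g_i$.}

\head{Proof.} Scale so that $B_i=1$, and put $r=B_{i+1}\ge\frac34$ and $p=t_i(1-t_i)\le\frac14$. The plane is tiled by lattice triangles congruent to the one with vertices $V_1=(0,0)$, $V_2=(1,0)$, $V_3=(t_i,\sqrt r)$. Its circumcentre is $Z=\big(\frac12,\frac{r-p}{2\sqrt r}\big)$ and its circumradius is $R=|Z|$. A convex combination $X=\sum\lambda_kV_k$ satisfies
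$$\sum\lambda_k|V_k-X|^2=R^2-|X-Z|^2,$$
so $X$ is within distance $R$ of a vertex. Since $p/r\le\frac13$, we obtain
$$w(\LL[i,i+1])\le4R^2=1+\frac{(r-p)^2}{r}=1+r-p\Big(2-\frac pr\Big)\le1+r-\frac53\,p,$$
as required. \done

\section{Plan of the Proof}

An ordered partition of $n$ describes a division of $\LL$ into blocks. For $n=9$ we use just two partitions,
$$(2,2,2,2,1)\qquad\mbox{and}\qquad(1,2,2,2,2).$$
For general $n$ we take $(2,2,\ldots)$ and $(1,2,2,\ldots)$, with a final part $1$ where necessary. Each pair $[i,i+1]$ occurs in exactly one of the two. Applying Lemmas 1 and 3 to both and averaging, we get
\begin{equation}\label{average}
w(\LL)\le\sum_{i=1}^nB_i-\frac12\sum_{i=1}^{n-1}g_i.
\end{equation}
Fix an index $s$ with $B_s=\min_iB_i$. Since $g_i\ge\frac53\delta_i$ and $\sum\delta_i\ge B_1-B_s$, the inequality
\begin{equation}\label{main}
w(\LL)\le\sum_{i=1}^nB_i-\kappa(B_1-B_s)
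\end{equation}
holds with $\kappa=\frac56$.

Now let $\LL$ satisfy the hypothesis of Woods' conjecture. We must show that $w(\LL)\le n$. Put $q=\frac23$, and let $P$ be the set of points $x=(x_1,\ldots,x_n)$ such that
\begin{equation}\label{polytope}
x_1=1,\qquad x_s\le x_i\le x_1,\qquad x_{i+1}\ge qx_i,\qquad x_{i+2}\ge qx_i
\end{equation}
whenever the indices lie between $1$ and $n$. This is a convex polytope contained in $[q^{n-1},1]^n$. By Lemma 2 and the hypothesis, it contains $x^*=(B_1,\ldots,B_n)/B_1$. Define
$$\phi_\kappa(x)=\sum_{i=1}^nx_i-n(x_1\cdots x_n)^{1/n}-\kappa(1-x_s).$$
As $B_1\cdots B_n=1$, inequality (\ref{main}) says that
\begin{equation}\label{goal}
w(\LL)-n\le B_1\,\phi_\kappa(x^*).
\end{equation}
The geometric mean is concave, so $\phi_\kappa$ is convex and attains its maximum on $P$ at a vertex. It is therefore enough to prove that $\phi_\kappa\le0$ at the vertices of $P$.

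\section{Extreme Cases}

\noindent{\bf Proposition 1.} \emph{Every vertex of $P$ has the form $(q^{e_1},\ldots,q^{e_n})$, where the $e_i$ are integers with $0=e_1\le e_i\le e_s$. If $m=e_s$, then each of $1,\ldots,m-1$ occurs at least twice among the $e_i$. In particular $2m\le n$.}

\head{Proof.} Let $x$ be a vertex, and let $J$ be the set of indices $j$ for which $x_j$ is not an integral power of $q$. Then $1\notin J$. If one of the inequalities (\ref{polytope}) is an equality at $x$, its two indices are both in $J$ or both outside $J$. So for small $\varepsilon>0$ we stay in $P$ on multiplying all the $x_j$ with $j\in J$ by $1+\varepsilon$, or all of them by $1-\varepsilon$. The vertex $x$ is the midpoint of the two resulting points, and hence $J$ is empty.

Write $x_i=q^{e_i}$. The conditions (\ref{polytope}) become
$$0=e_1\le e_i\le m,\qquad e_{i+1}\le e_i+1,\qquad e_{i+2}\le e_i+1.$$
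Given $1\le j\le m-1$, let $k$ be the first index with $e_k>j$. Since $e_1=0$ and $e_2\le1$, we have $k\ge3$. Both $e_{k-1}$ and $e_{k-2}$ are at most $j$ and at least $e_k-1\ge j$, so both equal $j$. Finally, if $m\ge1$, counting the values $0$ and $m$ as well gives $n\ge2(m-1)+2$. \done

\head{Proposition 2.} \emph{If $n\le9$, then $\phi_{5/6}\le0$ at every vertex of $P$.}

\head{Proof.} Let $x$, $e_i$ and $m$ be as in Proposition 1. If $m=0$, then $x=(1,\ldots,1)$ and $\phi_\kappa(x)=0$. For $m\ge1$ we compare $q^y$ with its chord over $[0,m]$. This is the standard way of reversing the AM-GM inequality (cf.\ Specht \cite{Sp}). The difference
$$d(y)=1-\frac{1-q^m}{m}\,y-q^y$$
is concave and vanishes at $0$ and $m$, so it is non-negative on $[0,m]$. Let $\bar e$ be the arithmetic mean of the $e_i$. The affine part of $d$ cancels on averaging, and we have
\begin{equation}\label{identity}
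\sum_{i=1}^nx_i-n(x_1\cdots x_n)^{1/n}=\sum_{i=1}^nq^{e_i}-nq^{\bar e}=n\,d(\bar e)-\sum_{i=1}^nd(e_i).
\end{equation}
By Proposition 1,
$$\sum_{i=1}^nd(e_i)\ge S_m:=2\sum_{j=1}^{m-1}d(j)=m(1+q^m)-5(1-q^m).$$
The derivative of $d$ vanishes where $q^y$ equals
$$u_m:=\frac{1-q^m}{m\log(3/2)},\qquad \log(3/2)=0.405465\ldots\,.$$
Evaluating $d$ at that point gives $d(\bar e)\le M_m:=1-u_m+u_m\log u_m$. So by (\ref{identity}), for any $n$ and $\kappa$, we have $\phi_\kappa(x)\le0$ as soon as
\begin{equation}\label{check}
nM_m\le S_m+\kappa(1-q^m).
\end{equation}
For $n\le9$ only $m=1,2,3,4$ can occur. The last two columns of Table 1 verify (\ref{check}) with $\kappa=\frac56$ in these four cases. \done

\begin{center}
{\bf Table 1}\\[3mm]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccc}
$m$&$u_m$&$M_m$&$S_m$&$9M_m$&$S_m+\frac56(1-q^m)$\\ \hline
1&$0.8221\ldots$&$<0.017$&$0$&$<0.153$&$5/18>0.277$\\
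2&$0.6850\ldots$&$<0.056$&$1/9$&$<0.504$&$31/54>0.574$\\
3&$0.5785\ldots$&$<0.105$&$10/27$&$<0.945$&$155/162>0.956$\\
4&$0.4947\ldots$&$<0.158$&$7/9$&$<1.422$&$703/486>1.446$
\end{tabular}
\end{center}
\medskip

By convexity $\phi_{5/6}(x^*)\le0$, and (\ref{goal}) gives $w(\LL)\le n$ for $n\le9$. This completes the proof of Theorem 1.

\section{The Case $n=10$}

For $n=10$ we need (\ref{main}) with $\kappa=1$. We obtain it by letting the partition depend on the lattice.

\head{Proposition 3.} \emph{Every lattice with a reduced basis satisfies}
$$w(\LL)\le\sum_{i=1}^nB_i-\sum_{i=1}^{n-1}\delta_i.$$

\head{Proof.} Suppose that $\LL$ is a counterexample of least dimension $n$. Then $n\ge2$. Put $\delta_0=\delta_n=0$.

\head{Claim (i)} $g_j<\delta_{j-1}+\delta_j+\delta_{j+1}$ for $1\le j<n$.

If this fails for some $j$, apply Lemma 1 to the intervals $[1,j-1]$, $[j,j+1]$, $[j+2,n]$, omitting empty ones. Lemma 3 bounds the middle block, and the proposition holds for the other two. Adding these bounds gives the proposition for $\LL$, contrary to its choice.
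\medskip

For $1\le j<n$ let $\tau_j=\sqrt{\delta_j/B_j}$. By (\ref{basic}) we have $\tau_j\le t_j\le\frac12$, and so
\begin{equation}\label{tau}
g_j\ge\tfrac53\,\tau_j(1-\tau_j)B_j,\qquad g_j-2\delta_j\ge\tfrac13\,\tau_j(5-11\tau_j)B_j.
\end{equation}
Call $j$ \emph{steep} if $\tau_j>0.45$. If $j$ is not steep, then $g_j\ge2\delta_j$. If $j$ is steep, then $g_j>0.41B_j$ and $B_{j+1}<0.8B_j$. Since $0.8^2<\frac23$, Lemma 2 shows that no two consecutive indices are steep.

\head{Claim (ii)} If $j$ is steep, then $j+1<n$ and $g_j+g_{j+1}\ge2(\delta_j+\delta_{j+1})$.

The sum $\delta_{j-1}+\delta_j$ equals $B_{j-1}-B_{j+1}$ if $\delta_{j-1}>0$, and $B_j-B_{j+1}$ otherwise. By Lemma 2 it is at most $\frac12B_{j+1}<0.4B_j$. Claim (i) now gives $\delta_{j+1}>0.01B_j$. Hence $j+1<n$ and $\tau_{j+1}>0.1$.

If $\tau_{j+1}\ge\frac13$, then $g_{j+1}\ge\frac{10}{27}B_{j+1}\ge\frac5{18}B_j$, and so
$$g_j+g_{j+1}>\tfrac23B_j\ge2(B_j-B_{j+2})=2(\delta_j+\delta_{j+1}).$$
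If $\tau_{j+1}<\frac13$, note that the concave function $\tau(5-11\tau)$ exceeds $\frac13$ at both $\tau=0.1$ and $\tau=\frac13$. Then (\ref{tau}) and (\ref{basic}) give
$$g_{j+1}-2\delta_{j+1}\ge\tfrac19B_{j+1}\ge\tfrac1{12}B_j\ge\tfrac13\delta_j\ge2\delta_j-g_j.$$

\head{Final Contradiction.} The pairs $\{j,j+1\}$ with $j$ steep are disjoint, and $g_i\ge2\delta_i$ for every index $i$ outside them. By Claim (ii), $\sum g_i\ge2\sum\delta_i$. So (\ref{average}) gives the proposition for $\LL$, a contradiction. \done

\head{Proof of Theorem 2.} By Proposition 3, inequalities (\ref{main}) and (\ref{goal}) hold with $\kappa=1$. As in Section 4, it remains to check (\ref{check}) for $n=10$, $\kappa=1$ and $1\le m\le5$. The additional values are $u_5=0.4283\ldots$, $M_5<0.209$ and $S_5=320/243$. With Table 1, the five conditions follow from
$$0.17<\frac13,\qquad 0.56<\frac23,\qquad 1.05<\frac{29}{27},\qquad 1.58<\frac{128}{81},\qquad 2.09<\frac{59}{27}.$$
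Hence $w(\LL)\le10$. \done

\end{document}
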